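# A Complexity Dichotomy for Functional Bisimulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that, for every finite labelled transition system $H$, deciding whether a given system has a functional bisimulation into $H$ is either in P or NP-complete. The same holds for fibrations of directed multigraphs and for lumpings of Markov chains, and a single symmetry condition on $H$ separates the two cases in all three settings.

## 1 Introduction

The subject of this paper is the complexity of comparing finite systems. A *functional bisimulation* from a system $G$ to a system $H$ gives each state of $G$ a role, namely a state of $H$, such that each state can make exactly the moves of its role. I fix $H$ and ask how hard it is to decide whether a given $G$ admits such an assignment. If no two states of $H$ are bisimilar, partition refinement answers this in polynomial time. Otherwise a state may have several candidate roles, and the choices interact.

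The word "exactly" has three familiar readings.

- One may compare *sets* of moves. This yields the functional bisimulations of process theory, the p-morphisms of modal logic, and the homomorphisms of digraphs that are surjective on out-neighbourhoods.
- One may *count* moves. This yields the homomorphisms that are bijective on outgoing arcs, which are graph fibrations [3] with the arcs reversed.
- One may add up *probabilities*. This yields lumpings of Markov chains [16].

For undirected graphs the first two questions have been answered. Fiala & Paulusma [11] classified the complexity of role assignments, a notion due to Everett & Borgatti [8]. Klavík, Klavíková & Kratochvíl [17] recently obtained a dichotomy for graph covers with a connected target. They allow directed edges, but constrain each edge at both ends. When only outgoing moves are constrained, the classification has, to my knowledge, remained open under all three readings.

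Here I settle it. For every target the problem is in P or NP-complete, so none of the intermediate complexities of Ladner [18] occurs.

The proof uses the dichotomy for constraint satisfaction problems (CSPs) of Bulatov [4] and Zhuk [20]. This is unavoidable, as every CSP is equivalent to one of the problems studied here. That dichotomy does not apply directly, however. The condition on the moves of a state can have unbounded arity. Moreover, each state has only *one* list of moves, whereas a CSP may constrain a variable any number of times. As a result, the obvious CSP can be NP-complete while the problem itself is easy (Example 4).

Section 2 introduces the three kinds of system, and Section 3 states the dichotomy. Section 4 shows, by a counting argument, that in two of the settings a choice between bisimilar successors is usually a source of hardness. Section 5 completes the hardness proof. Section 6 provides a tool for constraints of unbounded arity. Section 7 gives the algorithm, which first finds a *set* of roles for each state and then selects from these sets. Section 8 draws some consequences.

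## 2 Systems and morphisms

Fix a finite set $A$ of *actions*, and let $\mathbb W$ be one of three monoids of *weights*:

- $\mathbb B=\{0,1\}$, with $1+1=1$;
- the natural numbers $\mathbb N$;
- the non-negative rationals, denoted $\mathbb Q$.

The following uniform presentation is that of [13].

**Definition 1.** A *system* is a finite set $G$ of *states*, together with, for each $s\in G$, a formal sum
$$\mathrm{out}(s)=\sum_{a\in A,\ t\in G} w_{a,t}\cdot(a,t)\qquad(w_{a,t}\in\mathbb W).$$
If $w_{a,t}\neq0$ there is a *transition* $s\xrightarrow{a}t$, and $t$ is an *$a$-successor* of $s$. A function $h$ on states acts on such sums by replacing each $(a,t)$ with $(a,h(t))$. A *morphism* is a function $h:G\to H$ with
$$\mathrm{out}(h(s))=h(\mathrm{out}(s))\quad\text{for all }s\in G.$$
For a non-empty system $H$, the problem $\mathrm{Mor}(H)$ asks whether a given system has a morphism to $H$.

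Clearly $\mathrm{Mor}(H)$ is in NP. For $\mathbb W=\mathbb N$, I regard weight $n$ as $n$ parallel transitions.

Two states, possibly of different systems, are *bisimilar*, written $s\sim t$, if morphisms into some common system send them to the same state. This is the usual equivalence, and it can be computed in polynomial time [7, 15]. Each morphism $h$ satisfies $h(s)\sim s$, and bisimilar states have the same total $a$-weight into each bisimilarity class. Given $H$, a system is *typed* if each of its states $s$ is bisimilar to some state of $H$. The set of those states of $H$ is denoted $[s]$.

A *subsystem* is a set of states closed under successors. A state is *deep* if it lies on a cycle or is reachable from one, or equivalently, if arbitrarily long paths end in it. The deep states form a subsystem, each of them has a deep predecessor, and any map that preserves transitions sends deep states to deep states.

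A *component* is a strongly connected component. It is *trivial* if it contains no transition. For $\mathbb W=\mathbb N$, a non-trivial component is *simple* if each of its states has exactly one transition within the component, counting multiplicities, and *branching* otherwise.

I will use two constructions.

**Lemma 2 (gluing).** Let $e_1,\dots,e_n$ be morphisms from subsystems of $K$ into $K$. Identifying $s$ with $e_j(s)$, for all $j$ and all $s$ in the domain of $e_j$, yields a system. Its morphisms to $H$ correspond to the morphisms $K\to H$ that respect these identifications.

*Proof.* Let $q$ be the quotient map. Then $q(\mathrm{out}(e_j(s)))=q(e_j(\mathrm{out}(s)))=q(\mathrm{out}(s))$. So $\mathrm{out}(q(s)):=q(\mathrm{out}(s))$ is well defined, and $h$ is a morphism iff $h\circ q$ is. ∎

**Lemma 3 (products).** The $k$-tuples of pairwise bisimilar states of $H$ carry a system $H^{(k)}$ whose $k$ projections are morphisms. For $\mathbb W\in\{\mathbb B,\mathbb Q\}$ it can be chosen such that rotating the coordinates is an automorphism, and $\vec x\xrightarrow{a}\vec y$ iff $x_i\xrightarrow{a}y_i$ for all $i$.

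*Proof.* Fix a tuple $\vec x$, an action $a$ and a bisimilarity class $\beta$. All $x_i$ have the same total $a$-weight $w$ into $\beta$. If $w\ne0$, define the $a$-transitions from $\vec x$ into $\beta^k$ as follows.

- For $\mathbb B$, take all tuples of $a$-successors.
- For $\mathbb Q$, give such a tuple the product of its $k$ weights, divided by $w^{k-1}$.
- For $\mathbb N$, number the $w$ transitions of each $x_i$, and combine those with equal numbers. ∎

A system $H$ is a *core* if all its endomorphisms are bijective, and hence automorphisms. A smallest image of an endomorphism of $H$ is a core, called *the core of $H$*. It has morphisms to and from $H$, so it defines the same problem.

An *extension* of $H$ is a system $K$ with $H$ as a subsystem. A *retraction* of $K$ is a morphism $K\to H$ that is the identity on $H$. If $H$ is a core, any morphism $K\to H$ becomes a retraction after composition with an automorphism of $H$. The *amalgam* of several extensions is their union, taken to be disjoint outside $H$.

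**Example 4.** Let $\mathbb W=\mathbb B$, with one action, and let $H$ have the transitions $0\to1$, $1\to0$, $v\to0$ and $v\to1$. A system has a morphism to $H$ iff every state has a successor and the states that have a predecessor induce a bipartite graph. So $\mathrm{Mor}(H)$ is in P.

The obvious CSP has the constraints "the successors of $z$ are exactly $y_1,\dots,y_d$". It is NP-complete. Indeed, one constraint forces $y\neq y'$, and a second gives $z$ the successors $y,y'$, so that $z=v$. Each further constraint on the successors of $z$ then says that its arguments are Boolean and not all equal.

## 3 The dichotomy

**Definition 5.** Let $p$ be a prime. A system $H$ is *$p$-averaging* if the following holds for every system $K$ and every automorphism $\rho$ of $K$ with $\rho^p=\mathrm{id}$: if $K$ has a morphism to $H$, then it has an *invariant* one, that is, a morphism $h$ with $h\circ\rho=h$.

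**Theorem 6.** Let $\mathbb W\in\{\mathbb B,\mathbb N,\mathbb Q\}$, let $H$ be a non-empty system, and let $p>|H|$ be a prime. If $H$ is $p$-averaging, then $\mathrm{Mor}(H)$ is in P. Otherwise $\mathrm{Mor}(H)$ is NP-complete.

A system is $p$-averaging iff its core is. **So in Sections 4, 5 and 7, I assume that $H$ is a core and that $p>|H|$ is prime.**

For a finite set $\Gamma$ of relations on a finite set $\Sigma$, the problem $\mathrm{CSP}(\Gamma)$ asks whether a conjunction of constraints from $\Gamma$ is satisfiable. A *polymorphism* of $\Gamma$ is an operation on $\Sigma$ under whose coordinatewise application all relations in $\Gamma$ are closed. An operation $f$ of arity $p$ is *cyclic* if
$$f(x_0,x_1,\dots,x_{p-1})=f(x_1,\dots,x_{p-1},x_0).$$
I use the following known results. They are often stated for idempotent operations, and the versions below follow by passing to the core of $\Gamma$.

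**Theorem 7.** Let $p$ be a prime.

- (a) [4, 20] If $\Gamma$ has a cyclic polymorphism of arity $p$, then $\mathrm{CSP}(\Gamma)$ is in P.
- (b) [1, 6] If $p>|\Sigma|$ and $\Gamma$ has no cyclic polymorphism of arity $p$, then $\mathrm{CSP}(\Gamma)$ is NP-complete.

**Corollary 8.** Let $p>|\Sigma|$ be prime, and let $\rho$ be a permutation of a finite set $L$ with $\rho^p=\mathrm{id}$. Let $R\subseteq\Sigma^L$ be non-empty and closed under $r\mapsto r\rho$. If no $r\in R$ satisfies $r\rho=r$, then $\mathrm{CSP}(\{R\})$ is NP-complete.

*Proof.* A cyclic polymorphism $f$ of arity $p$ would yield the invariant member $f(r,r\rho,\dots,r\rho^{p-1})$. ∎

## 4 Forking states

**Definition 9.** A state *forks* if, for some action $a$, it has two different bisimilar $a$-successors. The core $H$ is *slim* if

- $\mathbb W=\mathbb B$ and no deep state of $H$ forks, or
- $\mathbb W=\mathbb Q$ and no state of $H$ forks, or
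- $\mathbb W=\mathbb N$.

The aim of this section is to dispose of the cores that are not slim.

### 4.1 Pinning a deep state

A *context* is an extension $C$ of $H$ with a distinguished state $\square\notin H$, the *hole*, that has no outgoing transitions. To *attach* $C$ at a state $s$ of an extension $K$, form the amalgam, redirect the transitions into $\square$ to $s$, and delete $\square$. The context *accepts* $x\in H$ if attaching it to $H$ at $x$ gives a system with a retraction. Thus a retraction $r$ of $K$ extends over a context attached at $s$ iff that context accepts $r(s)$. Contexts with two holes, accepting pairs, are defined likewise.

In the rest of this subsection $\mathbb W=\mathbb B$. For $x,y\in H$, write $x\sqsubseteq y$ if every context that accepts $x$ also accepts $y$. This is a preorder. Let ${\uparrow}x=\{y\mid x\sqsubseteq y\}$.

For each $y\notin{\uparrow}x$ there is a context that accepts $x$ but not $y$. Amalgamating these, with a common hole, gives a context $C_x$ that accepts exactly the elements of ${\uparrow}x$.

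**Lemma 10.** Let $K$ be an extension with a retraction $r$. Obtain $K'$ by replacing any number of transitions $s\xrightarrow{a}x$, with $s\notin H$ and $x\in H$, each by $a$-transitions from $s$ to the members of a non-empty subset of ${\uparrow}x$. Then $K'$ has a retraction $r'$ with $r(s)\sqsubseteq r'(s)$ for all $s$.

*Proof.* Since $1+1=1$, summands of $\mathrm{out}(s)$ may be repeated. By transitivity it therefore suffices to change one summand $(a,x)$ into $(a,y)$, where $x\sqsubseteq y$.

Attach $C_{r(t)}$ at every $t\in K\setminus H$, and turn the target of that summand into a hole. The resulting context accepts $x$, so it accepts $y$. A retraction witnessing this restricts to the required $r'$. ∎

Apply the lemma to $H$ extended with one fresh copy of a state $g$. It says that however one replaces the transitions of $g$ in this manner, some $g'\sqsupseteq g$ has exactly the resulting transitions. I call $g'$ a *variant* of $g$.

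**Proposition 11.** If $x\in H$ is deep, then ${\uparrow}x=\{x\}$.

*Proof.* Let $D$ be the set of deep states of $H$.

*Claim 1: If $x\in D$ and $x\sqsubseteq y$, then $y\in D$.*

Take a path ending in $x$. Going backwards and taking variants, one obtains an equally long path ending in $y$.

*Claim 2: $\sqsubseteq$ is antisymmetric on $D$.*

Let $M\subseteq D$ be a largest class of the equivalence ${\sqsubseteq}\cap{\sqsupseteq}$, and let $k=|M|$. Choose a deep state $g$ and an action $a$ such that $g$ has an $a$-successor in $M$. Let $P$ be the set of deep states that have an $a$-successor in $M$ and, apart from their $a$-transitions into $M$, have the same transitions as $g$.

For each $u\in P$ and each non-empty $Y\subseteq M$, some variant of $u$ lies in $P$ and has $Y$ as its set of $a$-successors in $M$. If $u$ is maximal in $P$, these $2^k-1$ variants are all equivalent to $u$. Hence $2^k-1\le k$, so $k=1$.

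Now let $T=\{t\in D\mid{\uparrow}t=\{t\}\}$ and $N=D\setminus T$. By Claims 1 and 2, every deep state lies below a member of $T$. Moreover, $T$ is a subsystem. For if $t\xrightarrow{a}c$ and $c\sqsubseteq c'\neq c$, then replacing this transition by $t\xrightarrow{a}c'$ gives a variant different from $t$.

*Claim 3: Each $g\in N$ has exactly one transition into $N$, and $g$ is the only deep predecessor of its target $\sigma(g)$.*

Let $N_1$ be the set of deep states with exactly one transition into $N$. As $T$ is a subsystem, $N_1\subseteq N$. Every $x\in N$ has a predecessor in $N_1$. To find one, take a deep predecessor, keep one transition to $x$, and raise the targets of all other transitions into $T$.

Iterating gives $x=x_0\leftarrow x_1\leftarrow x_2\leftarrow\cdots$ with $x_i\in N_1$ for $i\ge1$. Take $i<j$ with $x_i=x_j$ and $i$ minimal. If $i\geq1$, then $x_{i-1}=x_{j-1}$, a contradiction. So $i=0$ and $x\in N_1$.

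Thus $N=N_1$, and $\sigma:N\to N$ is surjective, hence bijective. Since every deep predecessor of a state in $N$ is itself in $N$, the claim follows.

*Claim 4: There is a morphism $\varphi:D\to T$ with $x\sqsubseteq\varphi(x)$ for all $x\in D$.*

Let $\varphi$ be the identity on $T$. Let $g\in N$, with $g\xrightarrow{a}\sigma(g)$, and let $t$ be any member of $T$ above $\sigma(g)$. Adding the transition $g\xrightarrow{a}t$ gives a variant that is a deep predecessor of $\sigma(g)$. By Claim 3 this variant is $g$ itself. Hence
$$g\xrightarrow{a}t\quad\text{for all }t\in T\cap{\uparrow}\sigma(g).\tag{1}$$

Let $\varphi(g)$ be a variant obtained by replacing the transition to $\sigma(g)$ with one to such a $t$. By (1), it has the transitions of $g$, except the one to $\sigma(g)$. It is deep and has no successor in $N$, so $\varphi(g)\in T$. Applying (1) with $t=\varphi(\sigma(g))$ gives $\varphi(\mathrm{out}(g))=\mathrm{out}(\varphi(g))$.

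To finish the proof, extend $H$ with a fresh copy of each state outside $D$. Transitions of these copies into $D$ keep their targets, and the others go to the corresponding copies. This extension has a retraction. By Lemma 10 it still has one, say $r'$, after each transition from a copy to some $x\in D$ is redirected to $\varphi(x)$.

Together, $\varphi$ on $D$ and $r'$ on the copies define an endomorphism of $H$. It identifies each $g\in N$ with the different state $\varphi(g)$. As $H$ is a core, $N=\emptyset$. ∎

### 4.2 Forks are hard

The reduction below uses copies of a product as variables, a familiar device in hardness proofs for locally constrained homomorphisms.

**Proposition 12.** If $H$ is not slim, then $\mathrm{Mor}(H)$ is NP-complete and $H$ is not $p$-averaging.

*Proof.* Let $g$ have bisimilar $a$-successors $x\neq y$, where $g$ is deep if $\mathbb W=\mathbb B$. Given a hypergraph $(V,E)$ with non-empty edges, I construct an extension of $H$. For each $v\in V$, add a copy of $H^{(2)}$, and let $s_v$ be its state $(x,y)$. The two projections send $s_v$ to $x$ and to $y$, respectively. For each $e\in E$, add a state $c_e$ as follows.

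- Let $\mathbb W=\mathbb B$. Give $c_e$ the transitions of $g$, except the $a$-transitions to $x$ and $y$, and add $c_e\xrightarrow{a}s_v$ for $v\in e$. Attach $C_g$ at $c_e$.

  By Proposition 11, a retraction sends $c_e$ to $g$. Hence it sends some $s_v$ with $v\in e$ to $x$, and another to $y$. So a retraction exists iff $V$ has a 2-colouring without monochromatic edges.

- Let $\mathbb W=\mathbb Q$. Choose a rational $\varepsilon>0$ smaller than the distance between any two different numbers among $0$ and the weights of $H$. With $n=|e|$, put
$$\mathrm{out}(c_e)=\mathrm{out}(g)-\frac{\varepsilon}{n}(a,x)-\frac{(n-1)\varepsilon}{n}(a,y)+\frac{\varepsilon}{n}\sum_{v\in e}(a,s_v).$$

  Under a retraction, the image of this sum differs from $\mathrm{out}(g)$ by at most $\varepsilon$ in each weight, so it equals $\mathrm{out}(g)$. Hence exactly one $s_v$ with $v\in e$ goes to $x$, and the others go to $y$. So a retraction exists iff some subset of $V$ meets every edge exactly once.

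Both hypergraph problems are NP-complete [19].

Now take $V=\mathbb Z_p$ and $E=\{V\}$. The extension has a retraction, and rotating $V$ induces an automorphism of order $p$. An invariant morphism would yield a retraction that sends all $s_v$ to the same state, which is impossible in both cases. ∎

States that do not fork leave no freedom to their successors.

**Lemma 13.** Let $G$ be typed, and let $h:G\to H$ be a function with $h(t)\in[t]$ for all $t$. Suppose that $h(s)$ does not fork, and that $h(s)\xrightarrow{a}h(t)$ whenever $s\xrightarrow{a}t$. Then $\mathrm{out}(h(s))=h(\mathrm{out}(s))$, and $h(s)$ determines $h$ on the successors of $s$.

*Proof.* For each action $a$ and bisimilarity class $\beta$, the states $s$ and $h(s)$ have the same total $a$-weight into $\beta$. If it is non-zero, then $h(s)$ has a unique $a$-successor in $\beta$, and $h$ sends all the corresponding successors of $s$ there. ∎

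## 5 Targets that are not averaging

I will make a retraction invariant one component at a time, using Corollary 8. Branching components require a way to test two roles for equality.

**Lemma 14.** Let $\mathbb W=\mathbb N$, and let $s$ lie in a branching component of an extension $K$. There is a context $E_s$ with two holes that accepts $(r(s),r(s))$ for every retraction $r$ of $K$, and accepts no pair $(x,x')$ with $x\neq x'$.

*Proof.* Let $m=|H|$. As the component is branching, there are two paths from $s$ to $s$, neither a prefix of the other. Suitable powers of them are different and equally long. Concatenating these gives, for some $n\geq1$, at least $m$ different paths of length $n$ from $s$ to $s$. Mark $m$ of them.

The context $E_s$ consists of a copy of $K$ and trees $T_0,\dots,T_m$. The states of $T_j$ are the paths in $K$ that start at $s$ and have length less than $n$. Each path has an $a$-transition to each of its prolongations by an $a$-transition. Prolongations of length $n$ are replaced as follows:

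- an unmarked path is replaced by its last state, in the copy of $K$;
- $j$ marked paths are replaced by the first hole;
- the other $m-j$ marked paths are replaced by the second hole.

If $r$ is a retraction of $K$, then sending each path to the $r$-image of its last state shows that $(r(s),r(s))$ is accepted.

Suppose that a retraction $r$ witnesses acceptance of $(x,x')$, with $x\ne x'$. By induction on $n$, the number of paths of length $n$ from $r(t)$ to $x$ equals the number of such paths from $t$ into $r^{-1}(x)$. For the root of $T_j$ this number is $j+c$, with $c$ independent of $j$. So the $m+1$ roots have different images in $H$, a contradiction. ∎

**Theorem 15.** If $H$ is slim and not $p$-averaging, then $\mathrm{Mor}(H)$ is NP-complete.

*Proof.* Assume that $\mathrm{Mor}(H)$ is not NP-hard. Let $K$ be an extension that has a retraction, and let $\rho$ be an automorphism of $K$ with $\rho^p=\mathrm{id}$ that fixes $H$ pointwise. I show, by induction on $|K\setminus H|$, that $K$ has an invariant retraction. Applied to disjoint unions with $H$, this shows that $H$ is $p$-averaging.

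The case $K=H$ is trivial. Otherwise choose a component $C\subseteq K\setminus H$ such that $V:=H\cup C$ is a subsystem, and let $L=\bigcup_i\rho^i(C)$.

*Claim: Some retraction $r$ of $K$ satisfies $r\rho=r$ on $L$.*

Given the claim, glue each $s\in L$ to $r(s)$, using Lemma 2. This yields a smaller extension $K'$, on which $r$ induces a retraction and $\rho$ an automorphism. By induction $K'$ has an invariant retraction. Composing it with the quotient map gives one for $K$.

It remains to prove the claim. I distinguish two cases.

**Case 1: $\mathbb W\neq\mathbb N$, or $C$ is not branching.** Let $\Sigma$ be the set of retractions of $V$. Each of them is determined by its value at any one state of $C$:

- If $C$ is trivial, it has only one state.
- If $C$ is non-trivial and $\mathbb W\ne\mathbb N$, the images of its states are deep. They do not fork, so Lemma 13 applies.
- If $\mathbb W=\mathbb N$ and $C$ is simple, each $s\in C$ has $\mathrm{out}(s)=(a,s')+\mu$, with $s'\in C$ and $\mu$ a sum over $H$. For a retraction $r$, the equation $\mathrm{out}(r(s))=(a,r(s'))+\mu$ determines $r(s')$ from $r(s)$.

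Hence $|\Sigma|\le|H|<p$. Let
$$R=\{(r|_V,\ r\rho|_V,\ \dots,\ r\rho^{p-1}|_V)\mid r\text{ a retraction of }K\}\subseteq\Sigma^p.$$
This relation is non-empty and closed under rotation.

Given an instance of $\mathrm{CSP}(\{R\})$, amalgamate a copy $V_u$ of $V$ for each variable $u$ and a copy $K_c$ of $K$ for each constraint $c=R(u_0,\dots,u_{p-1})$. Glue each $s\in V_{u_i}$ to $\rho^i(s)\in K_c$. By Lemma 2, and since $H$ is a core, the result has a morphism to $H$ iff the instance is satisfiable.

So $\mathrm{CSP}(\{R\})$ reduces to $\mathrm{Mor}(H)$ and is not NP-hard. By Corollary 8, $R$ contains a constant tuple, which proves the claim.

**Case 2: $\mathbb W=\mathbb N$ and $C$ is branching.** Then each state of $L$ lies in a branching component. Let
$$R=\{r|_L\mid r\text{ a retraction of }K\}\subseteq H^L.$$

Given an instance of $\mathrm{CSP}(\{R\})$, amalgamate a copy $K_c$ of $K$ for each constraint $c$. Whenever the same variable occurs at position $s$ of $c$ and at position $s'$ of $c'$, attach a copy of $E_s$ at $s\in K_c$ and $s'\in K_{c'}$. By Lemma 14, the result has a retraction iff the instance is satisfiable.

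So again $\mathrm{CSP}(\{R\})$ is not NP-hard, and Corollary 8 yields the claim. ∎

## 6 Regular constraints

The algorithm uses constraints of unbounded arity that can be checked by a fixed finite automaton. Such constraints have been studied by Bulatov, Gong, Khoussainov & Wang [5] and by Kalampakas [14], who prove tractability for several kinds of polymorphism. I need the case of a cyclic one.

Let $\Sigma$ be a finite set of *values*, and $\Theta$ a disjoint finite set of *tags*. Words over $\Sigma\cup\Theta$ have the same *shape* if they become equal when every value is replaced by a blank. An operation $f:\Sigma^p\to\Sigma$ acts on $p$ words of the same shape position by position, keeping the tags. It *preserves* a language if the language is closed under this action.

A *regular constraint* consists of a regular language $\Lambda$ and a word of tags and variables. It requires that substituting values for the variables gives a word in $\Lambda$.

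**Lemma 16.** Fix finitely many regular languages, all preserved by one cyclic operation $f$ of prime arity $p$. Then satisfiability of conjunctions of regular constraints with these languages is in P.

The proof lifts $f$ to sets, in the spirit of the power set construction of Feder & Vardi [10]. It relies on the classical observation [12] that such a lifting retains identities in which each variable occurs exactly once on each side.

*Proof.* Take one complete deterministic automaton $(Q,\delta,q_0)$, with a set $Q_\Lambda$ of accepting states for each language $\Lambda$. Replace a constraint $u_1\cdots u_n\in\Lambda$ by
$$q_0\in Z_0,\qquad \delta(Z_{j-1},u_j)\subseteq Z_j\quad(1\le j\le n),\qquad Z_n\subseteq Q_\Lambda,$$
where the $Z_j$ are fresh variables ranging over subsets of $Q$. Suitable $Z_j$ exist iff the word is in $\Lambda$. The result is an instance of a fixed CSP on $\Sigma\uplus\mathcal P(Q)$, with finitely many relations of arity at most three.

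Extend $f$ by
$$f(Z^0,\dots,Z^{p-1})=\{\delta(q_0,f(w^0,\dots,w^{p-1}))\mid \text{the }w^i\text{ have the same shape and }\delta(q_0,w^i)\in Z^i\},$$
and let it take one fixed value on tuples that mix $\Sigma$ and $\mathcal P(Q)$. This operation is cyclic.

It preserves the first relation, as one may take all $w^i$ empty. It preserves the middle relations, since appending a value to each $w^i$, or the same tag to all of them, commutes with $f$. It preserves the last relations because $f$ preserves each $\Lambda$. Now Theorem 7(a) applies. ∎

## 7 Averaging targets

In this section $H$ is slim. I first translate $\mathrm{Mor}(H)$ into regular constraints. Then I show that these have a cyclic operation whenever $H$ is $p$-averaging.

### 7.1 Sets of roles

An input $G$ that is not typed can be rejected, so let $G$ be typed. Its *exact* states are

- all states if $\mathbb W=\mathbb Q$,
- the deep states if $\mathbb W=\mathbb B$,
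- no states if $\mathbb W=\mathbb N$.

They form a subsystem. Each exact state $s$ gets a variable $x_s$ ranging over $H$. If $\mathbb W\neq\mathbb Q$, every state $s$ gets a variable $X_s$ ranging over subsets of $H$. So the set $\Sigma$ of values is $H$ for $\mathbb Q$, is $H\uplus\mathcal P(H)$ for $\mathbb B$, and is $\mathcal P(H)$ for $\mathbb N$.

**Definition 17.** The set $\mathcal C(G)$ consists of the following constraints.

- **(C1)** For each exact $s$: $x_s\in[s]$. For each transition $s\xrightarrow{a}t$ with $s$ exact: $x_s\in[s]$, $x_t\in[t]$ and $x_s\xrightarrow{a}x_t$.

- **(C2)** If $\mathbb W=\mathbb B$, for each exact $s$: $x_s\in[s]\cap X_s$.

- **(C3)** For each state $s$ that is not exact, with $\mathrm{out}(s)=(a_1,t_1)+\dots+(a_d,t_d)$: *for all* $y_1\in X_{t_1},\dots,y_d\in X_{t_d}$ there is a $g\in X_s$ with
$$\mathrm{out}(g)=(a_1,y_1)+\dots+(a_d,y_d).$$

- **(C4)** If $\mathbb W=\mathbb N$, for each $s$: $\emptyset\neq X_s\subseteq[s]$.

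- **(C5)** If $\mathbb W=\mathbb N$, for each simple component $\{s_k\mid k\in\mathbb Z_n\}$, with $\mathrm{out}(s_k)=(a_k,s_{k+1})+\sum_j(a_{kj},t_{kj})$: *there exist* $g_k\in X_{s_k}$ and $y_{kj}\in X_{t_{kj}}\cap[t_{kj}]$ with
$$\mathrm{out}(g_k)=(a_k,g_{k+1})+\sum_j(a_{kj},y_{kj})\quad\text{for all }k.$$

These are regular constraints over finitely many languages that depend only on $H$. The tags are the actions, names for the bisimilarity classes of $H$, and a separator.

Constraints (C1), (C2) and (C4) have bounded length. For $\mathbb N$ so has (C3), since a state of a typed system has as many transitions as some state of $H$. For $\mathbb B$, write (C3) as the word $a_1X_{t_1}\cdots a_dX_{t_d}\,\#\,X_s$. An automaton can store the set of all sums obtainable so far, as there are only finitely many Boolean sums over $H$.

Finally, write (C5) as a sequence of $n$ blocks of bounded length, one for each $k$. A nondeterministic automaton guesses and remembers $g_0$, guesses the other witnesses block by block, and checks at the end that it has returned to $g_0$.

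**Proposition 18.** $G$ has a morphism to $H$ iff $\mathcal C(G)$ is satisfiable.

*Proof.* A morphism $h$ gives the solution $x_s=h(s)$, $X_s=\{h(s)\}$. Conversely, let a solution be given.

Suppose first that $\mathbb W\neq\mathbb N$. Put $h(s)=x_s$ for exact $s$. By (C1) this map preserves transitions, so it sends deep states to deep states. As $H$ is slim, none of its values forks. By Lemma 13 it is a morphism on the subsystem of exact states. For $\mathbb Q$ this finishes the proof.

For $\mathbb B$, (C2) gives $h(s)\in X_s$ for exact $s$, and the remaining states lie on no cycle. Treat each of them after its successors, choosing $h(s)\in X_s$ by (C3) with $y_j=h(t_j)$.

Now let $\mathbb W=\mathbb N$. Non-empty finite sets $B_1,\dots,B_d$ of integer vectors satisfy
$$|B_1+\dots+B_d|\geq1+\sum_j(|B_j|-1).$$
To see this, order the vectors lexicographically, start with the least element of each set, and raise one summand at a time. Hence (C3) and (C4) give
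$$|X_s|-1\ \geq\ \sum_{j=1}^d\bigl(|X_{t_j}|-1\bigr).\tag{2}$$

By (2), $|X_s|$ does not increase along transitions, so it is constant on each component. Again by (2), if a transition leaves a non-trivial component, then $X_t$ is a singleton for its target $t$. In a branching component some state has two transitions inside the component, so there all $X_s$ are singletons.

Define $h(s)\in X_s$ one component at a time, treating each component after those that it can reach.

- On a trivial component, choose $h(s)$ by (C3).
- On a branching component, let $h(s)$ be the only element of $X_s$. The morphism condition follows from (C3).
- On a simple component, put $h(s_k)=g_k$, as provided by (C5). Since $X_{t_{kj}}$ is a singleton, $y_{kj}=h(t_{kj})$, so the morphism condition holds. ∎

### 7.2 A cyclic operation on morphisms

A *coloured system* is a system $K$ together with a tuple $\vec h=(h_0,\dots,h_{p-1})$ of morphisms $K\to H$.

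**Lemma 19.** If $H$ is $p$-averaging, one can assign to each coloured system $(K,\vec h)$ a morphism $F(\vec h):K\to H$ such that

1. $F(h_0,h_1,\dots,h_{p-1})=F(h_1,\dots,h_{p-1},h_0)$, and
2. $F(h_0e,\dots,h_{p-1}e)=F(h_0,\dots,h_{p-1})\circ e$ for every morphism $e:K'\to K$.

*Proof.* One may draw all states from a fixed countable set. Each coloured system has finitely many candidates for $F(\vec h)$, and each requirement mentions at most two coloured systems. By compactness it suffices to treat a finite family of coloured systems. I may assume it to be closed under rotation of $\vec h$.

Let $U$ be the disjoint union containing one copy of $K$ for each member $(K,\vec h)$. Let $\rho$ send this copy identically to the copy belonging to the rotated tuple. Whenever $e:K'\to K$ is a morphism and both $(K',\vec he)$ and $(K,\vec h)$ are members, glue the first copy to the second along $e$.

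The map $\rho$ permutes these identifications, so it induces an automorphism of the glued system, with $\rho^p=\mathrm{id}$. The morphism that equals $h_0$ on the copy of $(K,\vec h)$ respects the identifications. So the glued system has a morphism to $H$, and therefore an invariant one. Its restrictions to the copies satisfy 1 by invariance, and 2 by the gluing. ∎

A *coloured state* is a triple $b=(K,\vec h,s)$ with $s\in K$. Write $b_i=h_i(s)$ and $F(b)=F(\vec h)(s)$. By property 2, $F(b)$ does not change when the coloured system is enlarged. Also, $F(b)\sim b_0$.

In general $F(b)$ depends on more than the colours $b_0,\dots,b_{p-1}$. This is why the values in Section 7.1 include sets.

**Proposition 20.** If $H$ is $p$-averaging, some cyclic operation of arity $p$ on $\Sigma$ preserves the languages of (C1)–(C5).

*Proof.* Colour $H^{(p)}$ by its projections, so that each tuple $\vec x$ of bisimilar states becomes a coloured state. If $\mathbb W\neq\mathbb N$, put $f(\vec x)=F(\vec x)$ for such tuples. If $\mathbb W\neq\mathbb Q$, put
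$$f(X^0,\dots,X^{p-1})=\{F(b)\mid b\text{ a coloured state with }b_i\in X^i\text{ for all }i\}.$$
Let $f$ take one fixed value on all other tuples.

On sets, $f$ is cyclic by property 1. On tuples of states it is cyclic by properties 1 and 2, because rotation is an automorphism of $H^{(p)}$.

Now take $p$ words of the same shape in one of the languages, and indicate their values by superscripts $i$.

- **(C1)** is preserved because $F$ is a morphism on $H^{(p)}$, and because $\vec x\xrightarrow{a}\vec y$ holds there whenever it holds in each coordinate.

- **(C2)** is preserved because $(x_s^0,\dots,x_s^{p-1})$ is itself a coloured state, with its $i$-th colour in $[s]\cap X_s^i$.

- **(C3)** For each $j$, let $y_j\in f(X^0_{t_j},\dots,X^{p-1}_{t_j})$. Write $y_j=F(b^j)$, with $b^j_i\in X^i_{t_j}$. For each $i$ there is a $g^i\in X_s^i$ with $\mathrm{out}(g^i)=\sum_j(a_j,b^j_i)$.

  Take the disjoint union of the coloured systems of the $b^j$. Add a state $b$ with $\mathrm{out}(b)=\sum_j(a_j,b^j)$ and colours $b_i=g^i$. The result is again a coloured system. So $F(b)\in f(X^0_s,\dots,X^{p-1}_s)$, and $\mathrm{out}(F(b))=\sum_j(a_j,y_j)$.

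- **(C4)** Choosing an element of each $X^i_s$ gives a state of $H^{(p)}$, so the resulting set is non-empty. It lies in $[s]$ because $F(b)\sim b_0$.

- **(C5)** Let $g_k^i$ and $y^i_{kj}$ be witnesses for the $i$-th word. The tuple $\vec y_{kj}=(y^0_{kj},\dots,y^{p-1}_{kj})$ lies within the class $[t_{kj}]$, so it is a state of $H^{(p)}$.

  Extend $H^{(p)}$ with states $b^k$, for $k\in\mathbb Z_n$, having colours $b^k_i=g^i_k$ and
$$\mathrm{out}(b^k)=(a_k,b^{k+1})+\sum_j(a_{kj},\vec y_{kj}).$$
  This is a coloured system, and the states $F(b^k)$ and $F(\vec y_{kj})$ are the required witnesses. ∎

**Proof of Theorem 6.** As noted, one may assume that $H$ is a core. If $H$ is $p$-averaging, it is slim by Proposition 12. Then Propositions 18 and 20 and Lemma 16 place $\mathrm{Mor}(H)$ in P. If $H$ is not $p$-averaging, then $\mathrm{Mor}(H)$ is NP-complete, by Proposition 12 if $H$ is not slim, and by Theorem 15 if it is. ∎

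## 8 Consequences

Although Definition 5 quantifies over all systems, the classification is effective.

**Corollary 21.** There is an algorithm that, given $H$, either produces a polynomial-time algorithm for $\mathrm{Mor}(H)$ or correctly reports that $\mathrm{Mor}(H)$ is NP-complete.

*Proof.* Compute the core and a prime $p$ exceeding its size. Test whether the core is slim, and whether some cyclic operation of arity $p$ on $\Sigma$ preserves the languages of Definition 17. There are finitely many such operations, and preservation amounts to an inclusion between regular languages.

If both tests succeed, Proposition 18 and Lemma 16 give the algorithm. Otherwise $H$ is not $p$-averaging, by Propositions 12 and 20, and Theorem 6 applies. ∎

In process theory one usually requires initial states to correspond. If any number of such requirements is allowed, the dichotomy persists.

**Corollary 22.** For every $H$, deciding whether a given partial function from a system $G$ to $H$ extends to a morphism is in P or NP-complete.

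*Proof.* Obtain $H^+$ by adding, for each $x\in H$, a fresh action $c_x$ and a state $x^+$ with $\mathrm{out}(x^+)=(c_x,x)$. In a system typed over $H^+$, a state bisimilar to $x^+$ has no predecessors. It requires precisely that all its successors be sent to $x$. So the extension problem is polynomially equivalent to $\mathrm{Mor}(H^+)$. ∎

For some natural targets the criterion is very simple.

**Corollary 23.** Let $H$ be a strongly connected digraph with at least one arc ($\mathbb W=\mathbb B$), or an irreducible Markov chain ($\mathbb W=\mathbb Q$), with a single action. Then $\mathrm{Mor}(H)$ is in P if $H$ is a directed cycle, and NP-complete otherwise.

*Proof.* $H$ has no proper non-empty subsystem, so it is a core. All its states are deep and bisimilar. Hence $H$ is slim only if it is a cycle, and in all other cases Proposition 12 applies. For a cycle of length $n$, one checks that the input is typed, and that its states can be numbered modulo $n$ so that each transition adds one. ∎

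This fails for $\mathbb N$. Let $H$ have two states, each with one transition to both. A morphism from a typed system is then a 2-colouring in which the targets of the two transitions of each state differ. Its existence is a bipartiteness test.

With several actions, the class of problems is as rich as the class of all CSPs. The encoding is of the same kind as those by unary functions in [9].

**Proposition 24.** For each of the three monoids, every $\mathrm{CSP}(\Gamma)$ is polynomially equivalent to some $\mathrm{Mor}(H)$.

*Proof.* By [6] one may assume that $\Gamma$ contains all singleton relations on its domain $\Sigma$. One may also assume that all its relations are non-empty and have positive arity. Let $H$ have

- for each $x\in\Sigma$ a state $x$ with $\mathrm{out}(x)=\sum_{y\in\Sigma}(c_y,y)$, and
- for each $R\in\Gamma$ and $\vec t\in R$ a state with outgoing sum $\sum_i(a_{R,i},t_i)$,

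where all actions $c_y$ and $a_{R,i}$ are distinct.

In a typed system, a $c_y$-transition requires its target to be sent to $y$. A state with $a_{R,i}$-transitions requires that, for each $i$, its $a_{R,i}$-successors have one common image, and that these images form a tuple in $R$. There are no other requirements, so $\mathrm{Mor}(H)$ reduces to $\mathrm{CSP}(\Gamma)$.

Conversely, given an instance of $\mathrm{CSP}(\Gamma)$, extend $H$ with a state of the first kind for each variable. For each constraint, add a state of the second kind whose transitions lead to the variables of that constraint. ∎

## 9 Concluding remarks

This paper classified, for all finite targets, the complexity of finding a functional bisimulation, a fibration or a lumping. In each setting, tractability follows from the possibility of turning a solution of a symmetric instance into a symmetric solution, and the absence of that possibility gives NP-completeness.

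Three restrictions deserve mention. First, morphisms were not required to be surjective. For strongly connected targets and non-empty inputs this makes no difference. In general, surjectivity leads towards the problems surveyed in [2], to which the core construction does not apply.

Secondly, the inputs were arbitrary systems. The hardness proofs attach new states above a given system without affecting it, which is impossible when all edges are undirected. So Theorem 6 complements the results of [11, 17] and does not subsume them.

Finally, I used throughout that non-zero weights cannot cancel. With integer weights, the role of a state no longer limits the roles of its successors, and a different analysis would be needed.
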